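\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ft}{{\mathfrak t}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\om}{{\omega}}
\newcommand{\la}{{\lambda}}
\newcommand{\si}{{\sigma}}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\Homeo}{{\rm Homeo}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\id}{{\rm id}}
\newcommand{\MS}{{\medskip}}
\newcommand{\NI}{{\noindent}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
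\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On the homotopy of transitive compact group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDuff and Tolman proved that if a compact semisimple Lie group $G$ acts
effectively on a coadjoint orbit $(M,\om)$, then $\pi_1(G)$ injects into
$\pi_1(\Ham(M,\om))$. We show that, for every orbit, all the rational homotopy
groups of $G$ inject as well, and that every rational characteristic class of $G$
extends to $B\Ham(M,\om)$. This remains true in the monoid of homotopy
equivalences of $M$. For an arbitrary homogeneous space of nonzero Euler
characteristic, we prove that $\pi_1(G)$ injects into the fundamental group of this
monoid and, when the space is simply connected, we compute the kernel on rational
homotopy. The results do not extend to torsion: a simply connected space of this
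kind detects all the homotopy groups of $G$ in its homotopy equivalences only if
it is the full flag manifold.
\end{abstract}

\maketitle

\section{Introduction}

We study how much of the homotopy of a compact Lie group survives when the group is
regarded as a group of transformations of one of its homogeneous spaces. The model
for our results is the following answer, due to McDuff--Tolman~\cite{MT}, to a
question of Weinstein~\cite{Wei}. Throughout, $G$ is a compact connected Lie group.

\begin{theorem}[McDuff--Tolman]\label{thm:MT}
If $G$ is semisimple and acts effectively on a coadjoint orbit $(M,\om)$, then
$\pi_1(G)\to\pi_1(\Ham(M,\om))$ is injective.
\end{theorem}

Mart\'{\i}nez Torres and Mundet i Riera~\cite{MM} replaced $\Ham(M,\om)$ by
$\Homeo(M)$ in this statement. Their proof treats the minimal orbits one at a time,
and uses a computer for two orbits of $E_7$.

Less is known in higher degrees. Reznikov~\cite{Rez} showed that the rational
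homotopy of $G$ injects for the action of $SU(n+1)$ on $\CP^n$, and
K\c{e}dra--McDuff~\cite{KM} extended this to all orbits of $SU(n+1)$. For general
$G$, injectivity is known for generic orbits by work of
Gal--K\c{e}dra--Tralle~\cite{GKT} and K\c{e}dra~\cite{Ked}, and for all orbits in
degree three~\cite{Rez,KM}. For an arbitrary orbit $G/L$, the best result that we
know is that of Chow~\cite{Chow}. Using quantum characteristic classes, he bounds
the dimension of the kernel of
$\pi_*(G)\otimes\Q\to\pi_*(\Ham(G/L))\otimes\Q$ by the semisimple rank of $L$.

Our first result says that this kernel is always zero. Write $\Aut(M)$ for the
identity component of the monoid of homotopy equivalences of $M$.

\begin{theorem}\label{thm:coadj}
Let $G$ be semisimple and act effectively on a coadjoint orbit $(M,\om)$. Let $\Hh$
be any of $\Ham(M,\om)$, $\Diff_0(M)$, $\Homeo_0(M)$ and $\Aut(M)$.
\smallskip

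\NI{\rm (i)} The map $\pi_k(G)\to\pi_k(\Hh)$ has finite kernel for every $k$, and is
injective for $k\le 3$.
\smallskip

\NI{\rm (ii)} The map $H^*(B\Hh;\Q)\to H^*(BG;\Q)$ is surjective.
\end{theorem}

One would like to have injectivity for every $k$, but this is false.

\begin{example}\label{ex:Sp}\rm
For $n\ge2$, the space $\CP^{2n-1}$ with its standard form is a coadjoint orbit of
$G=Sp(n)/\{\pm1\}$. The action factors through $PU(2n)\subset\Ham(\CP^{2n-1})$.
Since $\pi_4(G)=\Z/2$ and $\pi_4(PU(2n))=0$, the bound $k\le3$ in (i) is optimal.
\end{example}

No symplectic structure is needed in our arguments, and they apply to every
homogeneous space with $\chi(M)\ne0$. Denote by
$$
\rho_k:\pi_k(G)\longrightarrow\pi_k(\Aut(M))
$$
the map induced by the action. In degree one there are no exceptions.

\begin{theorem}\label{thm:pi1}
Let $G$ act effectively and transitively on a manifold $M$ with $\chi(M)\neq0$. Then
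$\rho_1$ is injective.
\end{theorem}

In higher degrees there are exceptions, and we can list them. Suppose that $M=G/H$ is
as in Theorem~\ref{thm:pi1} and is simply connected. Then $H$ is connected and contains
a maximal torus $T$. In particular it contains the center of $G$, which is therefore
trivial. Hence $M$ is a product of spaces $M_i=G_i/H_i$, where the $G_i$ are the simple
factors of $G$ and $H_i\ne G_i$. We call these the {\bf factors} of $M$. A factor is
{\bf exceptional} if, up to finite covers of the groups, it appears in the following table.
$$
\begin{array}{l|l}
\qquad\qquad G_i/H_i & \mbox{\bf lost degrees}\\ \hline
SO(2n+1)/SO(2n),\quad n\ge2 & 3,7,\dots,4n-5\\
Sp(n)/Sp(n_1)\times\dots\times Sp(n_s),\quad s\ge2,\ \sum n_j=n & 3\\
G_2/SU(3),\quad G_2/SO(4) & 3\\
F_4/\Spin(9),\quad F_4/\Spin(8) & 3,\ 11
\end{array}
$$

\begin{theorem}\label{thm:class}
Let $G$ act effectively and transitively on a simply connected manifold $M$ with
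$\chi(M)\ne0$. Then the kernel of $\rho_k\otimes\Q$ is the sum of the spaces
$\pi_k(G_i)\otimes\Q$ over the exceptional factors for which $k$ is a lost degree.
The map $H^*(B\Aut(M);\Q)\to H^*(BG;\Q)$ is surjective if and only if no factor is
exceptional.
\end{theorem}

The main content of this theorem is that the table is complete. Most of its entries
were known. Kuribayashi~\cite{Kur} treats the quaternionic flag manifolds and the spaces
whose rational cohomology has one generator, and Hertl--Lim~\cite{HL} treat the symmetric
spaces of rank one. (These papers differ about degree $15$ for the Cayley plane; our
answer agrees with \cite{HL}.)

For a simple group, homeomorphisms detect the lost degrees too.

\begin{theorem}\label{thm:homeo}
Let $G$ be simple and act effectively and transitively on a manifold $M$ with
$\chi(M)\ne0$. Then $\pi_k(G)\to\pi_k(\Homeo(M))$ has finite kernel for every $k$. If
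$M$ is simply connected, then $H^*(B\Homeo_0(M);\Q)\to H^*(BG;\Q)$ is surjective.
\end{theorem}

Finally, we determine when $\rho_k$ is injective for all $k$. For all large primes $p$, we
also find the first degree in which a coadjoint orbit loses $p$-torsion.

\begin{theorem}\label{thm:torsion}
Let $M=G/H$ be as in Theorem~\ref{thm:class}.
\smallskip

\NI{\rm (i)} If $H=T$, then $\rho_k$ is injective for every $k$.
\smallskip

\NI{\rm (ii)} If $H\ne T$, then for every sufficiently large prime $p$ the kernel of
$\rho_{4p-3}$ contains an element of order $p$.
\smallskip

\NI{\rm (iii)} If no factor of $M$ is exceptional, for example if $M$ is a coadjoint orbit,
then for every sufficiently large prime $p$ and every $k<4p-3$ the kernel of $\rho_k$
has no $p$-torsion.
\end{theorem}

\begin{remark}\rm
In Example~\ref{ex:Sp}, the group $G$ is smaller than the connected isometry group of the
orbit. We do not know whether the connected isometry group of every coadjoint orbit
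injects into $\Ham(M,\om)$ on all homotopy groups. By Theorem~\ref{thm:torsion}, a proof
would have to use more than the homotopy type of $M$.
\end{remark}

The rational results come from evaluating derivations of $H^*(BH)$ at the eigenvectors
of Coxeter elements. This is close in spirit to the Jacobian argument by which
Shiga--Tezuka~\cite{ST} proved Halperin's conjecture for these spaces. For
Theorem~\ref{thm:pi1} we adopt the strategy of~\cite{MM}, which is to compare a
canonical rational splitting with an integral lattice. We take the lattice from
$K$-theory instead of cohomology, and this removes the need to compute with individual
orbits.

\section{Coadjoint orbits}\label{sec:coadj}

This section sets up the algebra and proves Theorem~\ref{thm:coadj}, assuming
Theorem~\ref{thm:pi1} for the case $k=1$. We start with two reductions.

First, let $M=G/H$ with $\chi(M)\ne0$. Its universal cover is $G/H_0$, where $H_0$ is the
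identity component of $H$, and $G$ acts effectively on this cover. Suppose that a map
$S^k\to G$, $k\ge1$, contracts in $\Aut(M)$ or in $\Homeo(M)$. Lifting the contraction, we
see that the same is true for $G/H_0$. So from now on $M$ is simply connected and $H$ is
connected.

Second, the inclusion $\prod\Aut(M_i)\to\Aut(M)$ has a continuous left inverse: restrict
to the $i$th axis and project to $M_i$. Therefore the kernel of $\rho_k$ is the product
of the corresponding kernels for the factors.

Let $\ft$ be the Lie algebra of $T$. Let $\Delta_H\subset\Delta$ be the roots of $H$ and
$G$, and let $W_H\subset W$ be their Weyl groups. We identify $\ft$ with $\ft^*$ by an
invariant inner product $(\cdot,\cdot)$, which we extend bilinearly to $\ft_\C$. Let $S$ be
the ring of complex polynomials on $\ft_\C$. Put
$$
S_G=S^W,\qquad S_H=S^{W_H},\qquad A=S_H/I,
$$
where $I\subset S_H$ is the ideal generated by the elements of $S_G$ without constant term.
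The rings $S_G$ and $S_H$ are polynomial. By Borel's theorem, $S_G$, $S_H$ and $A$ are the
complex cohomology rings of $BG$, $BH$ and $M$. We grade them by polynomial degree, which is
half the cohomological degree.

A {\bf functional of degree} $d\ge1$ is a linear map $c:S_G\to\C$ that vanishes on
homogeneous elements of degree other than $d$, and on products of two elements of positive
degree. Evaluation on spheres identifies
$\pi_{2d-1}(G)\otimes\C=\pi_{2d}(BG)\otimes\C$ with the space of these functionals. Since
$G$ is semisimple, a nonzero functional has degree at least $2$. We call $c$
{\bf invisible} if there is a derivation $Y$ of $S_H$, lowering degrees by $d$, such that
\begin{equation}\label{eq:inv}
Yf\equiv c(f)\pmod I\qquad\mbox{for all }f\in S_G.
\end{equation}
It is enough to check this on generators of $S_G$. For even $m$, put
$$
P_m=\sum_{\alpha\in\Delta\smallsetminus\Delta_H}\alpha^m\in S_H.
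$$

\begin{lemma}\label{le:top}
{\rm (i)} The kernel of $\rho_{2d-1}\otimes\C$ consists of the invisible functionals of degree $d$.
\smallskip

\NI{\rm (ii)} Let $\Hh$ be $\Aut(M)$ or $\Homeo_0(M)$. If $H^*(B\Hh;\Q)\to H^*(BG;\Q)$ is not
surjective, then there is a nonzero invisible functional. If $\Hh=\Homeo_0(M)$, it can be
chosen so that its derivation satisfies $YP_m\in I$ for all even $m$.
\end{lemma}

\NI{\bf Proof.}
(i) Consider the bundle $M\stackrel{j}{\to}BH\to BG$. It induces a fibration
$\Map(M,BH)\to\Map(M,BG)$, whose fiber over the constant map is $\Map(M,M)$. So there is an
exact sequence
$$
\pi_{2d}(\Map(M,BH),j)\longrightarrow\pi_{2d}(\Map(M,BG))\longrightarrow\pi_{2d-1}(\Aut(M)).
$$
Up to sign, $\rho_{2d-1}$ is the restriction of the second map to the subgroup $\pi_{2d}(BG)$
given by the constant maps.

Let $u$ generate $H^{2d}(S^{2d};\Z)$. A map $S^{2d}\times M\to BH$ that extends $j$ acts on
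cohomology by $y\mapsto j^*y+u\,Dy$, where $D:S_H\to A$ is a derivation lowering degrees by
$d$. Rationally, $BH$ is a product of Eilenberg--MacLane spaces. Hence, by Thom's computation
of the homotopy of mapping spaces~\cite{Thom}, this construction identifies the complexification
of the first group with the space of all such derivations. In the same way, the complexified
second group is the space of derivations $S_G\to A$ lowering degrees by $d$. The first map is
restriction, and a functional $c$ corresponds to the derivation $f\mapsto c(f)\cdot1$. Since
$S_H$ is a polynomial ring, every $D$ lifts to a derivation $Y$ of $S_H$. This proves (i).
\smallskip

(ii) Let $\Ee\to B\Hh$ be the universal fibration with fiber $M$. Shiga--Tezuka~\cite{ST} proved
that, in any orientable fibration with fiber $G/H$, where $H$ is connected and of maximal rank,
restriction to the fiber is surjective on rational cohomology. By the Leray--Hirsch theorem, the
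kernel of $H^*(\Ee)\to H^*(M)$ is the ideal generated by $H^{>0}(B\Hh)$.

If the image of $H^*(B\Hh;\Q)$ is a proper subalgebra of $H^*(BG;\Q)$, it does not span the
indecomposables. So there is a map $S^{2d}\to BG$ whose functional $c$ is nonzero and vanishes
on this image. Let $E\to S^{2d}$ be the induced bundle with fiber $M$. The map
$H^*(\Ee;\C)\to H^*(E;\C)$ kills $H^{>0}(B\Hh)$. It therefore factors through a ring
homomorphism $\si:A\to H^*(E;\C)$ that is a right inverse to restriction, and
$H^*(E;\C)=\si(A)\oplus u\,\si(A)$. Write the pullback of $y\in S_H$ under $E\to BH$ as
$\si(j^*y)+u\,\si(Dy)$. Then $D:S_H\to A$ is a derivation, and $Df=c(f)$ for $f\in S_G$. Any
homogeneous lift $Y$ of $D$ satisfies \eqref{eq:inv}.

Now let $\Hh=\Homeo_0(M)$. Rational Pontryagin classes are defined for topological
microbundles, and extend those of vector bundles~\cite{KS}. Applying this to the vertical
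tangent microbundle of $\Ee$, we see that the Pontryagin classes of the vertical tangent bundle
of $E$ lie in $\si(A)$. The pullback of $P_m$ is a polynomial in these classes, so $DP_m=0$.
\QED

Assume now that $G$ is simple, of rank $r$ and with Coxeter number $h$. We use the following
standard facts~\cite[Chapter 3]{Hum}. The ring $S_G$ has free homogeneous generators
$f_1=(x,x),f_2,\dots,f_r$, whose degrees satisfy $2=d_1<d_2\le\dots\le d_r=h$. Their Jacobian is
a nonzero multiple of the product of the positive roots. A Coxeter element has an eigenvector
$v\in\ft_\C$ with eigenvalue $\zeta=e^{2\pi i/h}$, and no root vanishes at $v$.

Let $\Oo=Wv$. This orbit has $|W|$ points, and the differentials $df_i$ form a basis at each of
them. An invariant $f\in S_G$ of degree $m$ satisfies $f(v)=\zeta^mf(v)$, so it vanishes on $\Oo$
if $0<m<h$. Given a functional $c$ and a point $x\in\Oo$, define $X_c(x)\in\ft_\C$ by
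$$
(df_i)_x(X_c(x))=c(f_i),\qquad 1\le i\le r.
$$
Then $X_c(wx)=wX_c(x)$ for all $w\in W$, and $X_c(x)\ne0$ if $c\ne0$. The next lemma is the key
to all our rational results.

\begin{lemma}\label{le:cox}
Let $G$ be simple. Suppose that $Y$ satisfies \eqref{eq:inv} for a functional $c$ of degree
$d\ge1$, possibly zero. Then
$$
(Yy)(x)=dy_x(X_c(x))\qquad\mbox{for all }y\in S_H\mbox{ and }x\in\Oo.
$$
\end{lemma}

\NI{\bf Proof.}
Let $y_1,\dots,y_r$ be free generators of $S_H$. The $f_i$ are polynomials in the $y_k$, so the
$dy_k$ also form a basis at $x$. Hence there is a unique vector $X$ such that $(Yy)(x)=dy_x(X)$
for $y=y_1,\dots,y_r$. By the Leibniz rule this equation holds for all $y\in S_H$.

The polynomial $Yf_i-c(f_i)$ lies in $I$ and is homogeneous of degree $d_i-d<h$. It is therefore
a combination, with coefficients in $S_H$, of those $f_j$ with $d_j<h$. These vanish at $x$. So
$(df_i)_x(X)=c(f_i)$ for all $i$, that is, $X=X_c(x)$.
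\QED

The case $c=0$ recovers a result of~\cite{ST} that we shall need in Section~\ref{sec:pi1}.

\begin{corollary}\label{cor:ST}
If $G$ is simple, then $A$ has no nonzero derivation of negative degree.
\end{corollary}

\NI{\bf Proof.}
Such a derivation lifts to a derivation $Y$ of $S_H$ that satisfies \eqref{eq:inv} with $c=0$. If
$y\in S_H$ is homogeneous, then $Yy$ is homogeneous and vanishes on $\Oo$ by Lemma~\ref{le:cox}.
The ring $S$ is free over $S_G$ on $|W|$ homogeneous elements $b_j$. Their restrictions span the
functions on $\Oo$, and so form a basis for them. Write $Yy=\sum a_jb_j$ with $a_j\in S_G$
homogeneous. Then $a_j(v)=0$, so no $a_j$ has a constant term. Averaging over $W_H$ gives
$Yy\in I$.
\QED

\begin{corollary}\label{cor:center}
If $G$ is simple and $H$ is not semisimple, then every invisible functional is zero.
\end{corollary}

\NI{\bf Proof.}
The ring $S_H$ contains a nonzero linear form $y$. If $c\ne0$ is invisible, its degree is at
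least $2$, and so $Yy=0$. By Lemma~\ref{le:cox}, $y(wX_c(v))=0$ for all $w\in W$. This is
impossible, because $X_c(v)\ne0$ and $W$ acts irreducibly on $\ft_\C$.
\QED

\NI{\bf Proof of Theorem~\ref{thm:coadj}.}
Each of the groups in the statement maps to $\Aut(M)$, so we may take $\Hh=\Aut(M)$. Every $H_i$
is the centralizer of a nontrivial torus, and hence is not semisimple. By
Corollary~\ref{cor:center} and Lemma~\ref{le:top}~(i), $\rho_k\otimes\Q$ is injective for each
factor, and therefore for $M$. Thus $M$ has no nonzero invisible functional, and (ii) follows from
Lemma~\ref{le:top}~(ii). Since $\pi_k(G)$ is finitely generated, the kernel of $\rho_k$ is finite.
It is zero for $k=2$ and $k=3$, because $\pi_2(G)=0$ and $\pi_3(G)$ is torsion free. It is zero
for $k=1$ by Theorem~\ref{thm:pi1}.
\QED

\section{Other homogeneous spaces}\label{sec:other}

We now turn to Theorems~\ref{thm:class} and~\ref{thm:homeo}. Both rest on the following lemma,
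whose case by case proof closes the section.

\begin{lemma}\label{le:deg2}
If $G$ is simple and some nonzero functional of degree $2$ is invisible, then $G/H$ is exceptional.
\end{lemma}

It suffices to consider degree $2$ because of the next observation.

\begin{lemma}\label{le:bracket}
If $G$ is simple and some nonzero functional is invisible, then some nonzero functional of degree
$2$ is invisible.
\end{lemma}

\NI{\bf Proof.}
Let $c\neq0$ have degree $d$, and let $Y$ satisfy \eqref{eq:inv}. Choose $f\in S_G$ of degree $d$
with $c(f)\ne0$, and let $\xi$ be the gradient vector field of $f$. As a derivation of $S$, it
commutes with $W$ and raises degrees by $d-2\ge0$. So it preserves $S_G$, $S_H$ and $I$, and
$c\circ\xi$ is a functional of degree $2$. The derivation $[Y,\xi]$ of $S_H$ lowers degrees by $2$.
For $g\in S_G$ we have $\xi(Yg)\in\xi(\C+I)\subset I$, and hence
$$
[Y,\xi]\,g\equiv c(\xi g)\pmod I.
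$$
Thus $c\circ\xi$ is invisible. It is nonzero because $\xi f_1=2d\,f$ by Euler's identity.
\QED

\NI{\bf Proof of Theorem~\ref{thm:class}.}
Surjectivity on rational cohomology implies injectivity on rational homotopy. So by
Lemma~\ref{le:top}~(ii), the second assertion follows from the first. For the first we may assume
that $G$ is simple. By Lemmas~\ref{le:top}~(i), \ref{le:deg2} and~\ref{le:bracket}, it only remains
to find the invisible functionals of the exceptional spaces.

Consider first $G_2/SO(4)$. In suitable orthonormal coordinates, $S_H=\C[f_1,q]$, where
$f_1=x_1^2+x_2^2$ and $q=x_1^2-x_2^2$. We may take
$$
f_2=\tfrac12\bigl((x_1+ix_2)^6+(x_1-ix_2)^6\bigr)=4q^3-3f_1^2q.
$$
The derivation $\partial/\partial f_1$ takes $f_1$ to $1$ and $f_2$ into $I$, so the functionals of
degree $2$ are invisible. No nonzero derivation of $S_H$ lowers degrees by $6$, so no nonzero
functional of degree $6$ is invisible.

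In each of the other cases we claim that
\begin{equation}\label{eq:split}
S_G=\C[z_1,\dots,z_l]\otimes S_{G'},\qquad S_H=\C[z_1,\dots,z_l]\otimes S_{H'},
\end{equation}
where $G'/H'$ is a nontrivial coadjoint orbit of a special unitary group $G'$, and the grading of
$S_{H'}$ is multiplied by a constant.
\begin{itemize}
\item For $SO(2n+1)/SO(2n)$, the $z_i$ are the first $n-1$ elementary symmetric functions of the
$x_j^2$. We have $S_{H'}=\C[e]$ and $S_{G'}=\C[e^2]$, where $e=x_1\cdots x_n$, so $G'/H'=SU(2)/U(1)$.
\item For $G_2/SU(3)$ the same holds with $l=1$, $z_1=f_1$, and $e$ the cubic invariant of $SU(3)$.
\item For the quaternionic flag manifolds, $l=1$ and $z_1=f_1$. The ring $S_{H'}$ consists of the
$W_H$-invariant polynomials in the $x_j^2-f_1/n$, and
$G'/H'=SU(n)/S(U(n_1)\times\dots\times U(n_s))$.
\item For $F_4$, the group $W(D_4)$ is normal in $W$, with quotient the symmetric group on three
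letters. Its basic invariants have degrees $2,4,4,6$. They can be chosen so that those of degree $2$
and $6$ are $W$-invariant, while the quotient acts on the span of the two quartics by its reflection
representation. Take the first two as $z_1,z_2$. Then $G'=SU(3)$, and $H'$ is a maximal torus for
$\Spin(8)$ and is $U(2)$ for $\Spin(9)$.
\end{itemize}
Given \eqref{eq:split}, the derivations $\partial/\partial z_i$ show that every functional that
vanishes on $S_{G'}$ is invisible. Conversely, suppose that $c$ and $Y$ satisfy \eqref{eq:inv}.
Restrict $Y$ to $S_{H'}$ and then set all $z_i$ equal to $0$. The resulting derivation of $S_{H'}$
shows that $c|_{S_{G'}}$ is invisible for $G'/H'$, so $c|_{S_{G'}}=0$ by Corollary~\ref{cor:center}.
Therefore the lost degrees are the numbers $2\deg z_i-1$, as in the table.
\QED

\NI{\bf Proof of Theorem~\ref{thm:homeo}.}
By the first reduction of Section~\ref{sec:coadj}, we may assume that $M$ is simply connected. It
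then suffices to prove surjectivity. If that fails, Lemma~\ref{le:top}~(ii) gives $c\ne0$ and $Y$ that
satisfy \eqref{eq:inv}, with $YP_m\in I$ for all even $m$. By Theorem~\ref{thm:class}, $M$ is
exceptional and $2d-1$ is a lost degree, where $d$ is the degree of $c$. In particular $d$ is even.
The constant $YP_d$ lies in $I$, and so is zero. Let $F=\sum_{w\in W}P_d\circ w\in S_G$. Two
applications of Lemma~\ref{le:cox} give
$$
c(F)=dF_v(X_c(v))=\sum_{w\in W}(dP_d)_{wv}(X_c(wv))=\sum_{w\in W}(YP_d)(wv)=0.
$$
In each case $S_G$ has just one generator of degree $d$. So we have a contradiction once we know that
$F$ is indecomposable.

If $d=2$, this holds because $F$ is positive definite on $\ft$. In the remaining cases
$\Delta\smallsetminus\Delta_H$ consists of short roots, so $F$ is a positive multiple of the sum of
$\alpha^d$ over all short roots $\alpha$. For $SO(2n+1)$ this sum is $2\sum x_j^d$, which is
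indecomposable by Newton's identities. For $F_4$ we have $d=6$, and the short roots are $\pm e_i$ and
$\frac12(\pm1,\pm1,\pm1,\pm1)$. The sum takes the value $9/4$ at $e_1$ and the value $3/2$ at
$(e_1+e_2)/\sqrt2$. Hence it is not a multiple of $f_1^3$.
\QED

\NI{\bf Proof of Lemma~\ref{le:deg2}.}
Let $c\neq0$ have degree $2$, and let $Y$ satisfy \eqref{eq:inv}. By Corollary~\ref{cor:center}, $H$ is
semisimple.

The conjugate $\bar v$ is an eigenvector of the Coxeter element with eigenvalue $\zeta^{-1}$. So the
invariance of $f_i$ gives
$$
(df_i)_v(\bar v)=\zeta^{d_i-2}\,(df_i)_v(\bar v).
$$
This number therefore vanishes for $i\ge2$, while $(df_1)_v(\bar v)=2(v,\bar v)>0$. After rescaling $c$
and $Y$, we thus have $X_c(x)=\bar x$ for all $x\in\Oo$. Lemma~\ref{le:cox} becomes
\begin{equation}\label{eq:bar}
(Yy)(x)=dy_x(\bar x),\qquad y\in S_H,\ x\in\Oo.
\end{equation}

Let $\beta_1,\dots,\beta_k\in\ft$ be mutually orthogonal nonzero vectors whose reflections $s_i$
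preserve $\Oo$. Suppose that some $y\in S_H$ of degree $k$ satisfies
$\partial_{\beta_1}\cdots\partial_{\beta_k}y\ne0$. The operator $\prod(1-s_i)$ kills all polynomials of
degree less than $k$, and in particular it kills $Yy$. It takes $y$ to a nonzero multiple of
$\prod(\beta_i,x)$. It also commutes with the operation that sends a polynomial $g$ to the function
$x\mapsto dg_x(\bar x)$. Applying it to \eqref{eq:bar} and dividing by $\prod(\beta_i,x)$, we obtain
\begin{equation}\label{eq:phase}
\sum_{i=1}^k\theta_{\beta_i}(x)=0,\qquad\mbox{where}\quad
\theta_\beta(x)=\overline{(\beta,x)}\big/(\beta,x).
\end{equation}
This holds at each $x\in\Oo$ at which no $(\beta_i,x)$ vanishes, and hence on all of $\Oo$ if the
$\beta_i$ are roots. Note that $|\theta_\beta(x)|=1$.

We now go through the classification of the connected subgroups of maximal rank, due to Borel and de
Siebenthal~\cite{BdS}. We may use whichever Coxeter element is convenient.
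\MS

\NI{\bf (I)}\,\,
The group $SU(n)$ has no proper semisimple subgroup of maximal rank. Those of $Sp(n)$ are the products
$\prod Sp(n_j)$, and those of $G_2$ are $SU(3)$ and $SO(4)$. All of these are in the table.
\MS

\NI{\bf (II)}\,\,
Let $G=SO(2n+1)$, where $n\ge2$. Then $H$ is a product of special orthogonal groups, and one block is
$SO(2k)$ for some $k\le n$. We may assume that this block occupies the first $k$ coordinates, so that
$y=x_1\cdots x_k\in S_H$. Take $\beta_i=e_i$ and $v=(1,\zeta,\dots,\zeta^{n-1})$, where $h=2n$. Then
\eqref{eq:phase} says that $\sum_{i=0}^{k-1}\zeta^{-2i}=0$. Since $\zeta^2$ has order $n$, this forces
$k=n$. So $H=SO(2n)$.
\MS

\NI{\bf (III)}\,\,
Let $G=SO(2n)$, where $n\geq4$. Then $H$ is a product of even special orthogonal groups, and the smallest
block is $SO(2k)$ with $k\le n/2<n-1$. Take $y$ and $\beta_i$ as in (II), and
$v=(1,\zeta,\dots,\zeta^{n-2},0)$, where $h=2n-2$. Because $v$ has a zero coordinate, $\Oo$ is preserved by
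all sign changes. Again $\sum_{i=0}^{k-1}\zeta^{-2i}=0$. This is impossible, since $\zeta^2$ has order $n-1$.
\MS

\NI{\bf (IV)}\,\,
Let $G$ be of type $F_4$, $E_6$, $E_7$ or $E_8$. Color the simple roots with two colors, so that adjacent
roots have different colors. Use the Coxeter element in which all reflections of the first color come
first. Then the plane spanned by ${\rm Re}\,v$ and ${\rm Im}\,v$ contains, for each color, a line
orthogonal to all simple roots of that color~\cite[\S3.17]{Hum}. So simple roots of the same color
restrict to real multiples of one another on this plane. It follows that
\begin{equation}\label{eq:color}
\theta_{w\alpha}(wv)=\theta_{w\alpha'}(wv)
\end{equation}
whenever $w\in W$ and $\alpha,\alpha'$ are simple roots of the same color.

We first show that $H$ is simple. Let $Q$ be the orthogonal projection onto the span of the roots of one
simple factor of $H$, so that $y=(Qx,x)\in S_H$. Choose distinct simple roots $\alpha,\alpha'$ of the same
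color, with $\alpha$ long. By \eqref{eq:color}, equation \eqref{eq:phase} fails for the pair
$w\alpha,w\alpha'$. Therefore
$$
0=\partial_{w\alpha}\partial_{w\alpha'}y=2(Qw\alpha,w\alpha')\qquad\mbox{for all }w\in W.
$$
The stabilizer of $\alpha$ is a Weyl group of type $C_3$, $A_5$, $D_6$ or $E_7$ respectively, and it acts
irreducibly on $\alpha^\perp$. Hence every long root is an eigenvector of $Q$. The long roots form an
irreducible root system that spans $\ft$, so $Q=\id$, as claimed.

Up to conjugacy, the proper simple subgroups of maximal rank are $\Spin(9)$ and $\Spin(8)$ in $F_4$, which
are in the table, together with one subgroup of each of the types $A_7\subset E_7$, $A_8\subset E_8$ and
$D_8\subset E_8$. We must exclude the last three.

The roots orthogonal to a given root form a system of type $E_7$ in $E_8$, and of type $D_6$ in $E_7$. So
$W$ is transitive on ordered pairs of orthogonal roots in $E_7$, and on ordered triples in $E_8$. Both
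diagrams have three simple roots of the same color. By \eqref{eq:color}, we can therefore make two of the
terms in \eqref{eq:phase} equal for $E_7$, and three for $E_8$, by a suitable choice of $x$. Thus
\eqref{eq:phase} cannot hold for $k=3$ orthogonal roots in $E_7$ or $E_8$, or for $k=4$ orthogonal roots in
$E_8$.

In each of the three cases, $S_H$ contains $y=\sum x_j^k$ for the value of $k$ given below. Its derivative
$\partial_{\beta_1}\cdots\partial_{\beta_k}y$ is $k!$ times
$$
N=\sum_j(\beta_1)_j\cdots(\beta_k)_j.
$$
So it is enough to exhibit orthogonal roots with $N\neq0$.
\MS

\NI{\bf (IV, a)}\,\,
For $A_7\subset E_7$, we have $\ft=\{x\in\R^8\mid\sum x_j=0\}$ and $\Delta_H=\{e_i-e_j\}$. The other roots are
the vectors in $\ft$ with all entries $\pm\frac12$. Take $k=3$ and
\begin{align*}
\beta_1&=\tfrac12(1,1,1,1,-1,-1,-1,-1),\\
\beta_2&=\tfrac12(1,1,-1,-1,1,1,-1,-1),\\
\beta_3&=\tfrac12(1,1,-1,-1,-1,-1,1,1).
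\end{align*}
Then $N=1$.
\MS

\NI{\bf (IV, b)}\,\,
For $D_8\subset E_8$, we have $\ft=\R^8$ and $\Delta_H=\{\pm e_i\pm e_j\}$. The other roots have all entries
$\pm\frac12$, with an even number of minus signs. Take $k=4$, with $\beta_1,\beta_2,\beta_3$ as above and
$\beta_4=\frac12(1,\dots,1)$. Then $N=\frac12$.
\MS

\NI{\bf (IV, c)}\,\,
For $A_8\subset E_8$, we have $\ft=\{x\in\R^9\mid\sum x_j=0\}$ and $\Delta_H=\{e_i-e_j\}$. The other roots are
$\pm(\epsilon_a+\epsilon_b+\epsilon_c)$ for distinct $a,b,c$, where $\epsilon_i=e_i-\frac19\sum e_j$. Take $k=3$ and
$$
\beta_1=\epsilon_1+\epsilon_2+\epsilon_3,\qquad
\beta_2=\epsilon_1+\epsilon_4+\epsilon_5,\qquad
\beta_3=\epsilon_1+\epsilon_6+\epsilon_7.
$$
These are orthogonal, and $N=\frac8{27}+\frac{12}{27}-\frac2{27}=\frac23$.
\QED

\section{The fundamental group}\label{sec:pi1}

In this section we prove Theorem~\ref{thm:pi1}. By the reductions in Section~\ref{sec:coadj}, we may assume that
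$G$ is simple and $H$ is connected. We now replace $G$ by its universal cover, and $T$ and $H$ by their
preimages. The group that acts effectively is then $G/Z$, where $Z$ is the center, and $\pi_1(G/Z)=Z$. We
normalize $\exp:\ft\to T$ so that its kernel is the coroot lattice. As before, we state the necessary fact about
root systems first and prove it last.

\begin{lemma}\label{le:fusion}
Let $G$ be simple and simply connected, and let $H$ be a proper closed connected subgroup that contains $T$. For
every $z\in Z$ with $z\ne1$, there is $t\in T$ such that $zt\in W\cdot t$ but $zt\notin W_H\cdot t$.
\end{lemma}

We also need two theorems about the representation rings $R(G)\subset R(H)$, valid when $G$ is simply connected
and $H$ is connected and of maximal rank. First, the associated bundle construction $V\mapsto V_M$ induces an
isomorphism $R(H)\otimes_{R(G)}\Z\cong K^0(M)$; see Pittie~\cite{Pit}. Second, $R(H)$ is a free $R(G)$-module,
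with a basis $V_1,\dots,V_n$ in which each element is the sum of a $W_H$-orbit of characters of $T$; see
Steinberg~\cite[Theorem 2.2]{St}. Since $W$ fixes $Z$, each $V_j$ is an integer combination of representations on
which $Z$ acts by one and the same character. (These central characters play a similar role in Panin's work on
twisted flag varieties~\cite{Pan}.)
\MS

\NI{\bf Proof of Theorem~\ref{thm:pi1}.}
Let $z=\exp\la\in Z$. The corresponding element of $\pi_1(G/Z)$ is the circle $s\mapsto\exp(s\la)$,
$s\in\R/\Z$. Suppose that it contracts in $\Aut(M)$. Let $E=S^3\times_{S^1}M\to S^2$ be the associated bundle, and
let $u$ be the generator of $H^2(S^2;\Z)$. Then there is a fiber homotopy equivalence $\phi:S^2\times M\to E$ that
is the identity on one fiber.

The homomorphism $S^1\to G/Z$ gives a ring map
$$
\si:S_H=H^*_{G/Z}(M;\C)\longrightarrow H^*(E;\C).
$$
It kills $I$, because the generators of $S_G$ have cohomological degree at least $4$ and their images are pulled
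back from $S^2$. So $\phi^*\si$ descends to $A$, where it has the form $y\mapsto y+u\,Dy$ for a derivation $D$ of
degree $-1$. By Corollary~\ref{cor:ST}, $D=0$.

Let $V$ be a representation of $H$ on which $z$ acts by $e^{2\pi ia}$, where $a\in\Q$. The formula
$$
s\cdot[g,\xi]=[\exp(s\la)g,\;e^{-2\pi ias}\xi]
$$
defines an action of $\R/\Z$ on $V_M=G\times_HV$, and hence a vector bundle $\widehat V$ on $E$. After we pass to a
finite cover of the circle, this action is the one induced by $G$, twisted by a character. This passage does not
affect rational equivariant cohomology. So, for a suitable sign of $u$, we have
$\ch\,\widehat V=\si(\ch\,V)\,e^{-au}$. Since $D=0$, it follows that
$$
\ch(\phi^*\widehat V)=\ch(V_M)\,(1-au).
$$
By Bott periodicity, the image of the Chern character of $S^2\times M$ is
$\ch\,K^0(M)\oplus u\,\ch\,K^0(M)$. Therefore
$$
a\,\ch(V_M)\in\ch\,K^0(M).
$$
By additivity this also holds for $V=V_j$. But the $(V_j)_M$ form a basis of the free abelian group $K^0(M)$, on
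which $\ch$ is injective. So $a\in\Z$. In other words, the characters of the $V_j$ satisfy $V_j(zt)=V_j(t)$ for all
$t\in T$.

Now suppose that $zt\in W\cdot t$. Then every element of $R(G)$ also takes the same value at $t$ and at $zt$. Hence
so does every element of $R(H)$, and therefore $zt\in W_H\cdot t$. By Lemma~\ref{le:fusion}, this forces $z=1$.
\QED

\NI{\bf Proof of Lemma~\ref{le:fusion}.}
Suppose, to the contrary, that $zt\in W\cdot t$ always implies $zt\in W_H\cdot t$. Write $z=\exp\la$. Let $x_0$ be
the barycenter of the alcove on which $0<\alpha<1$ for all positive roots $\alpha$, and let $t_0=\exp x_0$. Since
$G$ is simply connected, the stabilizer of $t_0$ in $W$ is trivial. Translation by $\la$ permutes the alcoves. So
$zt_0=w_0t_0$ for a unique $w_0\in W$, and $w_0\ne\id$. Applying our assumption to the points $wt_0$, we see that
every conjugate of $w_0$ lies in $W_H$. Hence $W_H$ contains the normal subgroup $W_0\subset W$ generated by $w_0$.

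If $w_0=-\id$, then $2\alpha(x_0)\in\Z$ for every root. So $\alpha(x_0)=\frac12$ for every positive root, and $G$
has rank one. But then $W_H$ is trivial, which is a contradiction.

Thus $w_0$ is not a scalar. Since $\Delta$ is irreducible, there is a root $\alpha$ such that
$\beta=w_0\alpha\ne\pm\alpha$. The commutator of the reflection $s_\alpha$ with $w_0$ is $s_\alpha s_\beta$, which
therefore lies in $W_0$. Let $\Delta'$ be the set of roots in the plane spanned by $\alpha$ and $\beta$. The
rotation $s_\alpha s_\beta\in W_H$ is a product of reflections in $W_H$ that fix the orthogonal complement of this
plane~\cite[\S1.12]{Hum}. So $\Delta_H\cap\Delta'$ spans the plane.

Because $Z\neq1$, the group $G$ is not of type $G_2$ or $F_4$. Hence $\Delta'$ has type $A_1\times A_1$, $A_2$ or
$B_2$. The set $\Delta_H$ contains every root that is a sum of two of its elements. It follows in each case that
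$\Delta_H$ contains the longest roots of $\Delta'$. The same argument applies to $w\Delta'$ for every $w\in W$. So
$\Delta_H$ contains all the roots of some length. If there are two lengths, each long root is a sum of two short
ones. Since $H\ne G$, we conclude that $G$ has type $B_n$ or $C_n$, and that $\Delta_H$ contains all the long roots.
\MS

\NI{\bf (I)}\,\,
If $G=\Spin(2n+1)$, then $H=\Spin(2n)$ and $z=\exp e_1$. Let $t=\exp(\frac12,x_2,\dots,x_n)$, where the $x_j$ are
generic. Then $t$ is regular, so its stabilizer in $W$ is trivial. Moreover $zt=s_{e_1}t$, and
$s_{e_1}\notin W_H$. This is a contradiction.
\MS

\NI{\bf (II)}\,\,
If $G=Sp(n)$, then $H=\prod Sp(n_j)$ with $n_1<n$, and $z=-1$. Let $t$ be the diagonal matrix with entries
$e^{(2j-1)\pi i/2n}$, $1\le j\le n$. Its eigenvalues on $\C^{2n}$ are the $2n$-th roots of $-1$, so $-t$ is conjugate
to $t$ in $G$. However, the standard character of $Sp(n_1)$ takes the value
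$$
2\sum_{j=1}^{n_1}\cos\frac{(2j-1)\pi}{2n}=\frac{\sin(n_1\pi/n)}{\sin(\pi/2n)}\ne0
$$
at $t$, and the opposite value at $-t$. So $-t$ is not conjugate to $t$ in $H$, which is again a contradiction.
\QED

\section{Torsion}\label{sec:torsion}

It remains to prove Theorem~\ref{thm:torsion}. Part (i) is immediate. Evaluation at a point gives an isomorphism
$\pi_k(G)\to\pi_k(G/T)$ for $k\ge3$, we have $\pi_2(G)=0$, and the case $k=1$ is Theorem~\ref{thm:pi1}.

For (ii) and (iii) we may take $k\ge2$, and so we may again assume that $G$ is simply connected. Let
$\Gamma=\Map(M,G)$. The map that sends $\phi\in\Gamma$ to $x\mapsto\phi(x)x$ is a fibration $\Gamma\to\Map(M,M)$. Its
fiber over the identity is
$$
\Kk=\{\phi\in\Gamma\mid\phi(x)x=x\mbox{ for all }x\in M\}.
$$
So $C_k={\rm coker}(\pi_k(\Kk)\to\pi_k(\Gamma))$ injects into $\pi_k(\Aut(M))$, and $\rho_k$ is induced by the
inclusion of the constant maps $G\subset\Gamma$.

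Each of $\Gamma$ and $\Kk$ is the group $\Gg$ of sections of a bundle of groups over $M$, with fiber $K=G$ or $K=H$
respectively. Filtering $M$ by skeleta gives Federer's spectral sequence~\cite{Fed}
\begin{equation}\label{eq:fed}
H^i(M;\pi_{k+i}(K))\ \Longrightarrow\ \pi_k(\Gg).
\end{equation}

Let $p$ be a large prime. Then $H^*(M;\Z_{(p)})$ is free and is concentrated in even degrees. By Serre~\cite{Ser},
$K$ is $p$-locally a product of odd spheres, whose dimensions do not depend on $p$. By
Toda~\cite[Theorem 13.4]{Toda}, for odd $n\ge3$ and $0<s<6p-8$, the $p$-primary part of $\pi_{n+s}(S^n)$ is $\Z/p$
in the following cases, and is zero otherwise:
$$
s=2p-3;\qquad s=4p-5;\qquad s=4p-6\mbox{ and }n=3.
$$
In the first case it is generated by a suspension of the class $\alpha_1\in\pi_{2p}(S^3)$; we write $\alpha_1$ for
all these suspensions. Since $p$ is large, every group that occurs below lies in this range. In particular, the only
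odd degree in this range in which $\pi_*(K)$ can have $p$-torsion is $4p-3$.
\MS

\NI{\bf Proof of Theorem~\ref{thm:torsion} (ii).}
Since $H\ne T$, it contains a root subgroup $SU(2)$. So the map $\pi_3(H)\to\pi_3(G)$ is nonzero. The sequence
\eqref{eq:fed} degenerates rationally, because $M$ has only even rational cohomology and $H$ has only odd rational
homotopy. Hence evaluation at the base point, $\pi_3(\Kk)\to\pi_3(H)$, has finite cokernel. Choose
$\kappa\in\pi_3(\Kk)$ whose value at the base point is a nonzero class $b\in\pi_3(G)$. This choice does not depend
on $p$.

Let $\gamma\in\pi_{4p-3}(S^3)$ have order $p$. For large $p$, the class $b$ is not divisible by $p$. So its
composite with the projection to one of the factors $S^3$ of $G_{(p)}$ is a $p$-local equivalence. Therefore
$b\circ\gamma$ has order $p$.

As a space, $\Gamma=G\times\Gamma_*$, where $\Gamma_*$ consists of the based maps. The image of $\kappa$ in
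$\pi_3(\Gamma)$ has the form $(b,b')$. The $p$-localization of $\pi_{4p-3}(\Gamma_*)$ is built from the groups
$H^i(M;\pi_{4p-3+i}(G))_{(p)}$ with $i>0$ even, and these are all zero. Hence $b'\circ\gamma=0$, and
$\kappa\circ\gamma$ maps to $(b\circ\gamma,0)$. So $b\circ\gamma$ vanishes in $C_{4p-3}$, that is,
$\rho_{4p-3}(b\circ\gamma)=0$.
\QED

\NI{\bf Proof of Theorem~\ref{thm:torsion} (iii).}
If $k<4p-3$ and $\pi_k(G)$ has $p$-torsion, then $k=m+2p-3$, where $m\ge3$ is the dimension of one of the spheres in
$G_{(p)}$. Only finitely many $m$ occur, so we may fix one.

Localize \eqref{eq:fed} at $p$. It vanishes in total degrees $m\pm1$, because the coefficient groups there have
bounded even degree. It also vanishes in total degrees $k\pm1$, because there they have odd degree within a bounded
distance of $2p$. So no differential enters or leaves total degree $m$ or $k$. The terms of total degree $m$ are
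free over $\Z_{(p)}$, and composition with $\alpha_1$ gives isomorphisms
$$
\pi_{m+i}(K)\otimes\Z/p\cong\pi_{k+i}(K)_{(p)}\qquad\mbox{for even }i\le\dim M.
$$
Composition with $\alpha_1$ is a homomorphism on the homotopy groups of a topological group, and it respects the
skeletal filtration. It therefore induces natural isomorphisms
$$
\pi_m(\Gg)\otimes\Z/p\cong\pi_k(\Gg)_{(p)}\qquad\mbox{for }\Gg=G,\ \Gamma\mbox{ and }\Kk.
$$
Thus the $p$-localization of $\pi_k(G)\to C_k$ is the reduction mod $p$ of $\pi_m(G)\to C_m$. The latter is a map of
finitely generated abelian groups, and it has finite kernel by Theorem~\ref{thm:class}. So its reduction mod $p$ is
injective for all large $p$.
\QED

\end{document}
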